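# Maximally strong entropic uncertainty relations for MUBs in prime power dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how strong an entropic uncertainty relation $M$ mutually unbiased bases can satisfy in dimension $d=p^k$. For fixed $M$ and large $d$, the best known lower bound on the sum of the entropies is $\frac M2\ln d$, while no $M$ bases can exceed $(M-1)\ln d$. We prove that suitably chosen unbiased bases reach $(M-1)\ln d-O(M^2\ln M)$ whenever $k\ge1000M$. For three bases we obtain the optimal value $2\ln d$ exactly, for every $k\ge 3000$ and all sufficiently large $p$. For four or more bases the value $(M-1)\ln d$ is never attained.

## 1 Preliminaries

### 1.1 Mutually Unbiased Bases

Orthonormal bases of $\mathbb C^d$ are mutually unbiased (MUBs) if any two vectors from different bases satisfy $|\langle b|b'\rangle|^2=1/d$. For a measurement of $\psi$ in a basis $B$, let $H(B|\psi)$ be the Shannon entropy and $IC(B|\psi)$ the collision probability. The binary entropy is denoted $h$. By concavity it is enough to consider pure states.

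**Fact 1** [WF89, Lar90]. If $q$ is a prime power, then $\mathbb C^q$ has $q+1$ MUBs. Any $K$ of them satisfy $\sum_a IC(B_a|\psi)\le (q+K-1)/q$.

### 1.2 Known relations for Shannon entropy

Applying the relation of Maassen and Uffink [MU88] to all pairs gives
$$\sum_{m=1}^M H(B_m|\psi)\ge \frac M2\ln d. \tag{1}$$

A second family of bounds is derived from Fact 1 [San95, WYM09]. Funder [Fun11] determined the best bound that follows from the sum of the collision probabilities. Each of its $M$ terms is at most $\ln\lceil Md/(d+M-1)\rceil$, so it never exceeds $M\ln M$.

Ballester and Wehner [BW07] showed that in square prime power dimensions (1) is attained by certain sets of up to $\sqrt d+1$ MUBs. An improvement in this range therefore requires choosing the bases. Ambainis [Amb09] showed that triples from the standard construction in prime dimension do essentially no better than (1). To our knowledge, no fixed number of MUBs has been shown to improve the coefficient $M/2$.

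### 1.3 Maximally strong relations

For any $M$ bases, a basis vector has entropy sum at most $(M-1)\ln d$. Wehner and Winter [WW10] call a relation with this lower bound *maximally strong*, and note that it forces the bases to be unbiased. For $M=3$ such a relation is known for $d=2$ [San95] and has been found numerically for $d=5$ [RMM17].

Haar random bases, which are not unbiased, reach $(M-1)\ln d-O(M)$ [FHS10, ALPZ14]. For fixed $M$ their exact value was recently shown to be $(M-1)(\ln d-1+\gamma)+o(1)$, where $\gamma$ is Euler's constant [ABBG26].

Theorem 1 in Section 5 shows that MUBs attain the optimal coefficient $M-1$. It also gives maximally strong triples in arbitrarily large dimension. These exceed (1) by $\frac12\ln d$ and Haar random triples by $2(1-\gamma)+o(1)$.

### 1.4 Adaptive product bases

Let $M\ge2$ and $d=q_1q^{n-1}$, where $n\ge2$ and $q\le q_1<q^2$ are prime powers. View $\mathbb C^d$ as $n$ registers, of which the first $t$ have total dimension $d_t=q_1q^{t-1}$. Put $R=(10M\ln d)^{10}$. We always assume $q\ge R$, and sometimes the stronger condition
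$$n\ge1000M,\qquad q\ge R^{1000M}. \tag{2}$$

From a complete set of MUBs $\{e_{a,j}\}_j$ in $\mathbb C^q$, take disjoint groups $G_1,\dots,G_M$ of $K=\lfloor q/M\rfloor$ labels $a$ each. Let $B^1_1,\dots,B^1_M$ be MUBs of the first register. Given $B_m^{t-1}=\{u_i\}$, draw for every outcome string $i$ an independent uniform label $a(i)\in G_m$, and set
$$B_m^t=\{u_i\otimes e_{a(i),j}\}_{i,j},\qquad B_m=B_m^n .$$

Thus the registers are measured one at a time, each in a basis selected by the earlier outcomes. Since the groups are disjoint, $B_1^t,\dots,B_M^t$ are MUBs for every choice of labels. Such bases are known as indirect product bases [WPZ11, MPW15]. What is new here is the random choice of labels and its analysis.

A vector of $B^t_{m'}$ with $m'\ne m$ is called *foreign* to $m$. For any $\varphi\in\mathbb C^d$ put
$$D_m(\varphi)=\sum_{b\in B_m}|\langle b|\varphi\rangle|^2\ln\big(d|\langle b|\varphi\rangle|^2\big).$$
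For unit vectors this equals $\ln d-H(B_m|\varphi)$. The quantity to be bounded from above is the *excess*
$$\mathcal E(\psi)=\sum_m D_m(\psi)-\ln d=(M-1)\ln d-\sum_mH(B_m|\psi).$$

## 2 A single basis

For $v\in\mathbb C^q$ define the norm $N_a(v)=\big(q\sum_j|\langle e_{a,j}|v\rangle|^4\big)^{1/4}$. Elementary norm comparisons and Fact 1 give
$$\|v\|\le N_a(v)\le q^{1/4}\|v\|,\qquad \mathbb E_{a\in G_m}N_a(v)^2\le\sqrt{3M}\,\|v\|^2. \tag{3}$$
Given $m$ and $\varphi\in\mathbb C^{d_t}$, write $\varphi=\sum_iu_i\otimes\varphi_i$ with $u_i\in B^{t-1}_m$. We call the $\varphi_i$ the *rows* of $\varphi$.

**Lemma 1.** With probability at least $1-1/q$, the following holds for all $m$ and all $t\ge2$. If $\varphi=\sum_bc_bb\in\mathbb C^{d_t}$ is a combination of foreign vectors with $\|c\|_1^2\le q^{-4}d_t\|\varphi\|^2$, then
$$\sum_iN_{a(i)}(\varphi_i)^2\le300\sqrt M\,\|\varphi\|^2 .$$

The proof is postponed to Section 2.1. We first deduce that sparse combinations of foreign vectors give nearly uniform outcomes.

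**Lemma 2.** Assume (2) and let $\ell=\lfloor n/20\rfloor$. With probability at least $1-2/q$, the conclusion of Lemma 1 holds and, for all $m$, every unit combination $\varphi\in\mathbb C^d$ of at most $q^{\ell/2}$ foreign vectors satisfies $D_m(\varphi)\le n\ln(10^6M)$.

*Proof.* For a basis vector $b=b_1\otimes\dots\otimes b_n$, call the first $\ell$ factors its *head* and the others its *tail*.

*Few tails nearly coincide.* Fix a basis and a set $V$ of at most $\ell$ tail positions, and prescribe the factors at all other tail positions. A given head extends to a matching vector with probability at most $q^\ell K^{-(n-2\ell)}$. These events are independent for different heads.

There are at most $q^{\ell+1}$ heads, and $K\ge q^{0.9}$. So the probability that four heads extend is at most $q^{4(2\ell+1-0.9(n-2\ell))}\le q^{4-2.8n}$. There are at most $M2^nq^{2n}$ choices of basis, $V$ and prescription. Hence, except with probability $1/q$, every prescription is matched by at most three heads.

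*The Gram matrix of the tails.* Let $\varphi=\sum_{b\in T}c_bb$ with $|T|\le q^{\ell/2}$, and let $\Gamma$ be the Gram matrix of the tails of $T$. Write $\langle b_t|b'_t\rangle=I_t+o_t$, where $I_t$ is the indicator of $b_t=b'_t$ and $|o_t|\le q^{-1/2}$. Entrywise,
$$\Gamma=\sum_U\prod_{t\in U}o_t\prod_{t\notin U}I_t ,$$
where $U$ and $t$ range over tail positions.

A term with $|U|>\ell$ has norm at most $|T|q^{-\ell/2}\le1$. A term with $|U|\le\ell$ is a signed sum of the $2^{|U|}$ matrices $\prod_{t\in V}\langle b_t|b_t'\rangle\prod_{t\notin V}I_t$ with $V\subseteq U$. Each of these is block diagonal, and each block is the Gram matrix of tails matching one prescription. Such tails come from one basis and at most three heads. Tails with a common head are orthonormal, so the block has norm at most 3. Therefore $\|\Gamma\|\le3^{n-\ell+1}\le3^n$.

*The entropies.* Let $X_1,\dots,X_n$ be the outcomes of $B_m$. For $t>\ell$, the Gram matrix of at most $q^{\ell/2}$ distinct level-$t$ basis vectors differs from the identity by at most $q^{\ell/2}d_t^{-1/2}\le\frac12$ in norm. In particular $\|c\|^2\le2$. By unbiasedness at level $\ell$, each value of $(X_1,\dots,X_\ell)$ has probability at most $\|\Gamma\|\,\|c\|^2/d_\ell$. Thus
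$$H(X_1\dots X_\ell)\ge\ln d_\ell-\ln(2\cdot3^n).$$

For $t>\ell$, measure the registers after $t$ in any fixed basis. Conditioning on the result cannot increase $H(X_t|X_{<t})$. Each conditional state $\varphi'$ is a combination of at most $q^{\ell/2}$ foreign vectors, so its coefficients satisfy $\|c'\|_1^2\le2q^{\ell/2}\le q^{-4}d_t$. For this state, the bound $H\ge-\ln IC$, Jensen's inequality and Lemma 1 give
$$H(X_t|X_{<t})\ge\ln q-2\sum_i\|\varphi'_i\|^2\ln\frac{N_{a(i)}(\varphi'_i)^2}{\|\varphi'_i\|^2}\ge\ln q-2\ln(300\sqrt M).$$
The chain rule completes the proof. ∎

### 2.1 Proof of Lemma 1

We apply Maurey's sampling argument scale by scale, as in work on subsampled Fourier matrices [RV08, HR15]. Fix $m$ and $t$, and condition on all labels other than the $a(i)$. Let $\|\varphi\|=1$ and $\sigma=2q^{-3}$.

Then $\varphi$ lies in the convex hull of the at most $4Md$ vectors $\zeta\sqrt{\sigma d_{t-1}}\,b$, where $b$ is foreign and $\zeta^4=1$. By unbiasedness, every row of each of these vectors has norm $\sqrt\sigma$.

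Consider the scales $\lambda=2^{-l}\sqrt\sigma$ for $1\le l\le L=\lceil\log_2d\rceil$. For a given $\lambda$, draw $\nu=\lceil4\ln(8d)/(q\lambda^2)\rceil$ of these vectors independently with mean $\varphi$. By Hoeffding's inequality, each real coordinate of their average is within $\lambda/q$ of its mean, except with probability $1/(4d)$. There are at most $2d$ real coordinates. So some $\nu$-term average $\tilde\varphi$ satisfies
$$\|\tilde\varphi_i-\varphi_i\|\le N_a(\tilde\varphi_i-\varphi_i)\le q^{1/4}\sqrt{2q}\,\lambda/q\le\lambda/4\quad\text{for all } i,a. \tag{4}$$

Now fix any $\nu$-term average $\tilde\varphi$, and put
$$J=\{i:\lambda/2\le\|\tilde\varphi_i\|\le3\lambda\},\qquad X=\sum_{i\in J}N_{a(i)}(\tilde\varphi_i)^2 .$$
The terms of $X$ are independent and lie in $[0,\tau]$, where $\tau=9\sqrt q\lambda^2$. Hence $\mathbb Ee^{X/\tau}\le e^{2\mathbb EX/\tau}$, and
$$X\le2\,\mathbb EX+1/L \tag{5}$$
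fails with probability at most $\exp(-1/(9\sqrt qL\lambda^2))$.

The number of averages is at most $\exp(5\ln(8d)\ln(4Md)/(q\lambda^2))$. Since $q\ge R$, we have $\sqrt q\ge90L\ln(8d)\ln(4Md)$. So (5) holds for all averages, except with probability $\exp(-1/(18\sqrt qL\lambda^2))\le e^{-q}$. A union bound over the at most $q$ triples $(m,t,\lambda)$ leaves failure probability at most $1/q$.

Given $\varphi$, choose $\tilde\varphi$ as in (4) at each scale.

- If $\lambda<\|\varphi_i\|\le2\lambda$, then $i\in J$ and $N_a(\varphi_i)\le2N_a(\tilde\varphi_i)$.
- If $i\in J$, then $\|\tilde\varphi_i\|\le2\|\varphi_i\|$ and $\lambda/4\le\|\varphi_i\|\le13\lambda/4$. So each $i$ lies in $J$ for at most four scales.
- Rows below the last scale have norm at most $1/d$ and contribute at most 1 in total.

By (3) and (5),
$$\sum_iN_{a(i)}(\varphi_i)^2\le1+4\sum_\lambda X\le1+4\big(32\sqrt{3M}+1\big)\le300\sqrt M.\qquad∎$$

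## 3 Multiple bases

We now show that small subsets of different bases span nearly orthogonal subspaces. Estimates of this kind also underlie the results for Haar bases [ALPZ14]. Let $\Pi_S$ be the projector onto the span of $S$, and put $\delta=q^{-4}R^{-n}$.

**Lemma 3.** Suppose the conclusion of Lemma 1 holds. If $S_m\subseteq B_m$ and $|S_m|\le\delta d$ for all $m$, then $\|\sum_m\Pi_{S_m}\|\le1+1/\ln d$.

*Proof.* Put $\xi^2=300\sqrt{M/R}$. We prove by induction that $\|\Pi_S\Pi_{S'}\|\le2t\xi$ whenever $S$ and $S'$ are subsets of different level-$t$ bases, each of size at most $q^{-4}R^{-t}d_t$. For $t=1$ the sets are empty.

For $t\ge2$, call a row *heavy* for $S$ if $S$ contains more than $q/R$ of its $q$ vectors. Split $S=S_1\cup S_0$ into its parts in heavy and in other rows, and split $S'$ likewise. Then
$$\Pi_S\Pi_{S'}=\Pi_{S_1}\Pi_{S'_1}+\Pi_{S_0}\Pi_{S'}+\Pi_{S_1}\Pi_{S'_0}.$$
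Each set has at most $q^{-4}R^{-(t-1)}d_{t-1}$ heavy rows. Enlarging $S_1$ and $S_1'$ to full rows, the induction hypothesis bounds the first term by $2(t-1)\xi$.

A unit vector $\varphi$ in the span of $S'$ has $\|c\|_1^2\le|S'|\le q^{-4}d_t$. Cauchy–Schwarz in each row and Lemma 1 give
$$\|\Pi_{S_0}\varphi\|^2\le R^{-1/2}\sum_iN_{a(i)}(\varphi_i)^2\le\xi^2 .$$
So the second term has norm at most $\xi$. By symmetry, so does the third.

Finally, $\sum_m\Pi_{S_m}$ has the same norm as the block matrix $(\Pi_{S_m}\Pi_{S_{m'}})_{m,m'}$. That norm is at most $1+2Mn\xi\le1+1/\ln d$. ∎

To obtain a loss independent of $d$, we treat the most probable outcomes separately, as is done for Haar bases in [ABBG26]. For a unit vector $\psi$ and $b\in\bigcup_mB_m$, write
$$P_b=|\langle b|\psi\rangle|^2,\qquad T=\{b:P_b>d^{-0.02}\},\qquad w=\sum_{b\in T}P_b .$$

**Lemma 4.** Assume (2) and the conclusions of Lemma 2. There is a constant $C_0=O(Mn\ln M)$, depending only on $M$ and $n$, such that every unit vector satisfies
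$$\mathcal E(\psi)+\sum_{b\in T}P_b\ln\frac1{P_b}+0.005\max(1-w,0)\ln d\le C_0 .$$

*Proof.* We have $|T|\le Md^{0.02}\le q^{\ell/2}$. The Gram matrix of $T$ is within $\varepsilon=Md^{-0.48}$ of the identity in norm. Put
$$\psi_0=\psi-\sum_{b\in T}\langle b|\psi\rangle b,\qquad\varphi_m=\sum_{b\in T\setminus B_m}\langle b|\psi\rangle b .$$
Then
$$\|\psi_0\|^2\le1-(1-\varepsilon)w,\qquad w\le1+2\varepsilon,\qquad\|\varphi_m\|^2\le2. \tag{6}$$
For $b\in B_m\setminus T$ we have $\langle b|\psi\rangle=\langle b|\psi_0\rangle+\langle b|\varphi_m\rangle$. For $b\in B_m\cap T$ the right side of this equation vanishes. Since $|\langle b|\varphi_m\rangle|\le\varepsilon$, it follows that $|\langle b|\psi_0\rangle|\le2d^{-0.01}$ for all $b\in B_m$.

The function $F(x)=x^2\ln(1+dx^2)$ is increasing, and $F(\lambda x)\le\lambda^4F(x)$ for $\lambda\ge1$. Distinguishing whether $y\le x/500$ gives $F(x+y)\le1.009F(x)+501^4F(y)$. Hence
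$$D_m(\psi)\le\sum_{b\in T\cap B_m}P_b\ln(dP_b)+1.009\sum_{b\in B_m}F(|\langle b|\psi_0\rangle|)+501^4\sum_{b\in B_m}F(|\langle b|\varphi_m\rangle|).$$

For a unit vector $\varphi$ we have $\sum_bF(|\langle b|\varphi\rangle|)\le D_m(\varphi)+1$. By Lemma 2 and (6), the last sum above is therefore $O(n\ln M)$.

For the middle sum, apply Lemma 3 to the sets $S_m=\{b\in B_m:|\langle b|\psi_0\rangle|^2>1/(\delta d)\}$. By (2) we have $M\ln(1/\delta)\le0.005\ln d$, so
$$\sum_m\sum_{b\in B_m}F(|\langle b|\psi_0\rangle|)\le\|\psi_0\|^2\Big[\Big(1+\frac1{\ln d}\Big)\ln(5d^{0.98})+M\ln\frac2\delta\Big]\le0.986\,\|\psi_0\|^2\ln d .$$
Summing over $m$ gives
$$\mathcal E(\psi)+\sum_{b\in T}P_b\ln\frac1{P_b}\le\big(w+0.995\|\psi_0\|^2-1\big)\ln d+O(Mn\ln M).$$
The claim follows from (6) and $\varepsilon\ln d\le1$. ∎

## 4 Three bases

In this section $M=3$, the number $n\ge3000$ is fixed, and $q_1=q$ is a prime tending to infinity. Condition (2) then holds for large $q$. With $\omega=e^{2\pi i/q}$, we use the bases
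$$e_{a,j}=q^{-1/2}\sum_{x\in\mathbb F_q}\omega^{ax^2+jx}|x\rangle .$$
The groups $G_m$ are disjoint intervals in $\mathbb F_q$, and $B_m^1$ is any basis with label in $G_m$.

**Lemma 5.** With probability tending to 1, every unit vector satisfies $\mathcal E(\psi)\le0$.

We need two auxiliary results. For a random variable $Y\ge0$, let $\operatorname{Ent}Y=\mathbb EY\ln Y-\mathbb EY\ln\mathbb EY$. This functional is homogeneous and subadditive. It also obeys the chain rule
$$\operatorname{Ent}Y=\mathbb E\operatorname{Ent}(Y|z)+\operatorname{Ent}\mathbb E[Y|z].$$
The first result is Rothaus's inequality [Rot85], whose proof we include to cover complex variables.

**Lemma 6.** If $Z$ is bounded with mean zero and $c\in\mathbb C$, then $\operatorname{Ent}|c+Z|^2\le\operatorname{Ent}|Z|^2+2\mathbb E|Z|^2$.

*Proof.* Normalize $\mathbb E|Z|^2=1$, and put $Y=|1+sZ|^2$ and $\Phi(s)=\operatorname{Ent}Y$ for real $s$. Then $\Phi(0)=\Phi'(0)=0$. Since $(Y')^2\le4Y|Z|^2$, Gibbs' inequality gives
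$$\Phi''\le2\,\mathbb E|Z|^2\ln\frac Y{1+s^2}+4\le2\operatorname{Ent}|Z|^2+4 .$$
Integrate twice and rescale. ∎

The second result is proved in Section 4.1. Put $\theta=0.499$; what matters is that $2\theta<1$.

**Lemma 7.** Fix $s$ and $\kappa>0$. With probability tending to 1, for all $m$, every combination $\varphi=\sum c_bb$ of at most $s$ foreign vectors with $\|c\|^2\le1+1/q$ satisfies
$$D_m(\varphi)\le\theta\sum_b|c_b|^2\ln\frac1{|c_b|^2}+\kappa,\qquad d\sum_{x\in B_m}|\langle x|\varphi\rangle|^4\le2^n+1 .$$

*Proof of Lemma 5.* Assume the conclusions of Lemma 2, and of Lemma 7 with $s=\lceil3/\kappa\rceil$ for a small $\kappa$ chosen below. The constants $C$ depend only on $n$. Suppose that $\mathcal E(\psi)>0$.

*The state is not close to a basis vector.* Let $b\in B_1$, say, and write $\psi=\sqrt{1-r}\,b+\sqrt r\,\psi'$ up to a phase, with $\psi'\perp b$. Then
$$D_1(\psi)=(1-r)\ln d+rD_1(\psi')-h(r).$$
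For $x$ uniform in $B_2$ or $B_3$, the variable $\langle x|\psi'\rangle/\langle x|b\rangle$ has mean $\langle b|\psi'\rangle=0$. Lemma 6 gives $D_m(\psi)\le rD_m(\psi')+2r$ for $m=2,3$. By Lemma 4,
$$\mathcal E(\psi)\le r\,\mathcal E(\psi')+4r-h(r)\le r(C_0+4+\ln r).$$
Hence $r>r_0:=e^{-C_0-4}$. In other words, $P_b\le1-r_0$ for every $b$.

*Reduction to boundedly many terms.* Let $T'=\{b:P_b\ge\kappa\}$, and put
$$w'=\sum_{b\in T'}P_b,\qquad H'=\sum_{b\in T'}P_b\ln\frac1{P_b}\ge r_0w',\qquad\beta=\psi-\sum_{b\in T'}\langle b|\psi\rangle b .$$
As in (6), we have $\|\beta\|^2\le1-(1-\varepsilon)w'$. Since $\mathcal E(\psi)>0$, Lemma 4 gives
$$1-w'\le C_0/\ln(1/\kappa)+o(1). \tag{7}$$
With $\varphi_m=\sum_{b\in T'\setminus B_m}\langle b|\psi\rangle b$, we have the exact identity
$$D_m(\psi)=\sum_{b\in T'\cap B_m}P_b\ln(dP_b)+D_m(\varphi_m+\beta).$$

Let $f(z)=|z|^2\ln|z|^2$ and $\mu=\max(|A|,|Z|)$. Rescaling by $\mu$, and using that $f$ is Lipschitz on bounded sets, we get
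$$f(A+Z)-f(A)-f(Z)\le C|A||Z|(1+|\ln\mu|)\le C\big(|Z|+2|A|^{3/2}|Z|+2|A||Z|^{3/2}\big).$$
Take $A=\sqrt d\langle x|\varphi_m\rangle$ and $Z=\sqrt d\langle x|\beta\rangle$, and average over $x\in B_m$. We have $\mathbb E|A|^4\le2^n+1$ and $\mathbb E|Z|^2=\|\beta\|^2\le1$. Hölder's inequality then gives
$$D_m(\varphi_m+\beta)\le D_m(\varphi_m)+D_m(\beta)+C\|\beta\| .$$

*Conclusion.* Each $b\in T'$ is foreign to exactly two bases, so Lemma 7 gives $\sum_mD_m(\varphi_m)\le2\theta H'+3\kappa$. Lemma 4, applied to $\beta/\|\beta\|$, gives $\sum_mD_m(\beta)\le\|\beta\|^2(\ln d+C_0)$. Also $(w'+\|\beta\|^2-1)\ln d\le o(1)$. Altogether,
$$\mathcal E(\psi)\le-(1-2\theta)r_0w'+3\kappa+C\|\beta\|+o(1).$$
By (7), the right side is negative if $\kappa$ is small in terms of $n$ and $q$ is large. This contradicts $\mathcal E(\psi)>0$. ∎

### 4.1 Proof of Lemma 7

Call random variables $\chi_1,\dots,\chi_s$ of modulus one *generic* if $\mathbb E\prod_l\chi_l^{\nu_l}=0$ for every nonzero integer vector $\nu$ with sum zero of either of the following types:

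- $\nu$ has at most three nonzero entries;
- the nonzero entries of $\nu$ are $1,1,-1,-1$.

For $P_l\ge0$ with sum $v$, let $\mathcal H(P)=\sum_lP_l\ln(v/P_l)$. This is a concave function of $P$. The following lemma is proved in Section 4.2.

**Lemma 8.** Let the $\chi_l$ be generic, $P_l=|c_l|^2$ and $Y=|\sum_lc_l\chi_l|^2$. Then $\mathbb EY=v$, $\mathbb EY^2=2v^2-\sum_lP_l^2$ and $\operatorname{Ent}Y\le\theta\mathcal H(P)$.

*Concentration.* The expected number of triples of vectors in one basis that share their factors $2,\dots,n$ is at most $3q^{n+2}K^{-2(n-1)}=o(1)$. We may assume that there are none.

Condition on the labels of the bases other than $B_m$, and fix $\varphi$. Both quantities in Lemma 7 are averages over $x\in B_m$ of a continuous function of the bounded variable $\sqrt d\langle x|\varphi\rangle$. Changing one label for register $t$ changes such an average by $O_s(1/d_{t-1})$. The squares of these changes sum to $O_s(1/q)$. By McDiarmid's inequality, a deviation of any fixed size from the mean has probability $e^{-\Omega(q)}$.

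This allows a union bound over the $q^{O(ns)}$ supports and a finite net of coefficient vectors. So we may replace each average by its mean, which is the corresponding expectation for
$$A=\sum_bc_b\prod_{t=1}^n\chi_{t,b},\qquad\chi_{t,b}=\sqrt q\,\langle e_{a_t,j_t}|b_t\rangle .$$
Here the $j_t\in\mathbb F_q$ and $a_2,\dots,a_n\in G_m$ are independent and uniform, and $a_1$ is fixed.

Suppose the required bounds on these expectations, with half the stated slack, failed for infinitely many $q$. Pass to a subsequence along which the pattern of equal factors is constant, the $c_b$ converge, and the joint law of the $\chi_{t,b}$ converges. It suffices to prove $\mathbb Ef(A)\le\theta\sum|c_b|^2\ln(1/|c_b|^2)$ and $\mathbb E|A|^4\le2^n$ in the limit, where $\|c\|\le1$.

*The limit is generic.* Fix $t\ge2$, and let $e_{\alpha_l,j_l'}$ be the distinct factors in register $t$. Each $\alpha_l$ lies outside $G_m$. By the quadratic Gauss sum,
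$$\chi_l=\epsilon_q\Big(\frac{\alpha_l-a}q\Big)\,\omega^{-(j_l'-j)^2/(4(\alpha_l-a))},\qquad|\epsilon_q|=1 .$$
Take $\nu$ of one of the two types, and discard its zero entries.

Suppose that for some label $\alpha$, one of $\sum_{\alpha_l=\alpha}\nu_l$ and $\sum_{\alpha_l=\alpha}\nu_lj_l'$ is nonzero mod $q$. Then, for all but at most three values of $a$, the exponent of $\omega$ in $\prod\chi_l^{\nu_l}$ is a nonconstant polynomial in $j$ of degree at most two. The moment is then $O(q^{-1/2})$.

Otherwise every label that occurs is shared by at least three factors, so only one label $\alpha$ occurs. The product equals $\omega^{-y/(4(\alpha-a))}$ with $y=\sum\nu_lj_l'^2$. We have $y\ne0$. For three factors this follows from the Vandermonde determinant. For four factors it holds because the sum and the sum of squares determine a pair.

For $y\ne0$, the sum of $\omega^{-y/(4(\alpha-a))}$ over an interval not containing $\alpha$ is $O(\sqrt q\ln q)$. This is Weil's bound for Kloosterman sums combined with completion [IK04]. So the moment again tends to zero.

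In the first register we only need to compare vectors that share all later factors. At most two vectors do so, and they lie in the same basis. The ratio of their variables is uniform on a rotated set of $q$-th roots of unity, so this pair is also generic in the limit.

*Induction over the registers.* Let $W$ be a set of the vectors $b$ that share their factors after position $t$. Put $A_W=\sum_{b\in W}c_b\prod_{u\le t}\chi_{u,b}$ and $v_W=\sum_{b\in W}|c_b|^2$. We claim that
$$\mathbb E|A_W|^2=v_W,\qquad\mathbb E|A_W|^4\le2^tv_W^2,\qquad\operatorname{Ent}|A_W|^2\le\theta\,\mathcal H\big((|c_b|^2)_{b\in W}\big).$$
This is trivial for $t=0$. For $t\ge1$, split $W$ into classes $W'$ according to the $t$-th factor. Then $A_W=\sum_{W'}A_{W'}\chi_{t,W'}$, where the $\chi_{t,W'}$ are generic and independent of the $A_{W'}$.

Apply Lemma 8 conditionally on the earlier registers. This gives the second moment, and with Minkowski's inequality the fourth. The chain rule and subadditivity give
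$$\operatorname{Ent}|A_W|^2\le\theta\,\mathbb E\,\mathcal H\big((|A_{W'}|^2)_{W'}\big)+\sum_{W'}\operatorname{Ent}|A_{W'}|^2 .$$
By concavity, the first term is at most $\theta\mathcal H((v_{W'})_{W'})$. The claim follows from the induction hypothesis and the grouping rule for entropy.

Finally take $t=n$. Since $v=\|c\|^2\le1$, we have
$$\mathbb Ef(A)=\operatorname{Ent}|A|^2+v\ln v\le\theta\sum_b|c_b|^2\ln(1/|c_b|^2).\qquad∎$$

### 4.2 Proof of Lemma 8

The two moments follow by expanding. For the entropy we use induction on $s$, the case $s=1$ being trivial. Normalize $v=1$, order $P_1\ge P_2\ge\dots$, and put $x=1-P_1$ and $r=1-P_1-P_2$. Jensen's inequality gives
$$\operatorname{Ent}Y\le\ln\Big(2-\sum_lP_l^2\Big). \tag{8}$$

*Case 1: $P_2\le0.04$.* By (8), $\operatorname{Ent}Y\le x(1+P_1)$. On the other hand $\mathcal H(P)\ge x(\ln25+P_1)$, and $\theta(\ln25+P_1)\ge1+P_1$.

*Case 2: $P_2>0.04$ and $r\le0.095$.* Put $z=\chi_2\bar\chi_1$ and $Z=\bar\chi_1\sum_{l\ge3}c_l\chi_l$. By genericity, $z$ is uniform on the circle and $\mathbb EZz^j=0$ for all integers $j$. Hence $\mathbb E[Z|z]=0$. Applying Lemma 6 conditionally on $z$, then the chain rule and subadditivity, gives
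$$\operatorname{Ent}Y\le\operatorname{Ent}|c_1+c_2z|^2+\operatorname{Ent}|Z|^2+2r .$$
Let $\eta=P_2/(1-r)\in[0.04,\frac12]$. Expanding the logarithm in powers of $z$ gives
$$\operatorname{Ent}\big|\sqrt{1-\eta}+\sqrt\eta\,z\big|^2=2\eta+\ln(1-\eta). \tag{9}$$
By the induction hypothesis for $Z$ and the grouping rule, it remains to show that
$$(1-r)g(\eta)+\theta h(r)-2r\ge0,\qquad\text{where } g(\eta)=\theta h(\eta)-2\eta-\ln(1-\eta).$$

The function $g$ is first concave and then convex, and $g'(\frac12)=0$. So on $[0.04,\frac12]$ its minimum is at an endpoint. We have $g(0.04)>0.044$ and $g(\frac12)>0.039$. The concave function $\theta h(r)-2r$ is at least $-0.034$ at both ends of $[0,0.095]$. Since $0.905\cdot0.039>0.034$, the claim follows.

*Case 3: $P_2>0.04$ and $r>0.095$.* The tangent to the logarithm at $\frac32$ bounds the right side of (8) by $0.74-\frac23\sum P_l^2$. It therefore suffices to show that $\sum_lu(P_l)\ge0.74$, where $u(y)=\theta y\ln\frac1y+\frac23y^2$.

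If $x\le0.19$, then $x>0.135$ and $P_2\le x/2$. Hence
$$\sum_lu(P_l)\ge\theta\big(h(x)+x\ln2\big)+\tfrac23(1-x)^2 .$$
The right side is concave in $x$ and exceeds $0.742$ at both $0.135$ and $0.19$.

If $x>0.19$, then $\sum_l\min(P_l/0.095,1)\ge3$. Indeed, when $P_2\ge0.095$, the first term, the second term and the remainder each contribute at least 1. When $P_2<0.095$, the terms after the first contribute $x/0.095$, which exceeds 2, and exceeds 3 if also $P_1<0.095$. It is now enough to check that
$$u(y)-0.545y\ge0.065\min(y/0.095,1)\quad\text{on }[0,1].$$

The left side is concave up to $3\theta/4\approx0.374$ and convex afterwards. At $y=0.58$ it exceeds $0.0658$ and has slope in $(0,0.002)$. So it exceeds $0.065$ on the whole convex part. It vanishes at 0 and exceeds $0.0658$ at $0.095$, so concavity covers the rest. Thus $\sum_l u(P_l)\ge0.545+3\cdot0.065=0.74$. ∎

## 5 Entropic Uncertainty Relations for MUBs in prime power dimensions

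It remains to choose the register sizes.

**Theorem 1.** Let $d=p^k$ with $p$ prime, and let $2\le M\le d+1$. In each case below there exist $M$ MUBs of $\mathbb C^d$ for which the stated relation holds for every state.

1. For all such $d$ and $M$,
$$\sum_{m=1}^MH(B_m|\psi)\ge(M-1)\Big(\ln d-17\sqrt{\ln d\,\ln(10M\ln d)}-4\ln p\Big).$$
2. If $k\ge1000M$, then for an absolute constant $C$,
$$\sum_{m=1}^MH(B_m|\psi)\ge(M-1)\ln d-CM^2\ln M .$$
3. If $M=3$, $k\ge3000$ and $p$ is sufficiently large in terms of $k$, then
$$H(B_1|\psi)+H(B_2|\psi)+H(B_3|\psi)\ge2\ln d ,$$
with equality for every basis vector.

*Proof.* (1) We may assume that the right side is positive. Put $\Lambda=\sqrt{\ln d\ln R}$. Then $\ln d>5\Lambda+4\ln p$, and so $\Lambda\ge\ln R$. Let $q=p^a$ be the least power of $p$ with $\ln q\ge\Lambda$. Set $n=\lfloor k/a\rfloor\ge4$ and $q_1=d/q^{n-1}$. Then $q\ge R$ and $\ln(1/\delta)\le5\Lambda+4\ln p<\ln d$.

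Apply Lemma 3 to $S_m=\{b\in B_m:P_b>1/(\delta d)\}$. The outcomes outside these sets have total probability at least $M-1-1/\ln d$, and each satisfies $\ln(1/P_b)\ge\ln(\delta d)$. The entropy sum is therefore at least $(M-1)\ln(\delta d)-1$, which implies the stated bound.

(2) Take $a=\lfloor k/(1000M)\rfloor$, $q=p^a$ and $n=\lfloor k/a\rfloor$, so that $1000M\le n<2000M$. If $q\ge R^{1000M}$, Lemma 4 gives the claim. Otherwise $\ln d=O(M^2\ln(M\ln d))$. Then $\ln d=O(M^2\ln M)$ and $\ln p=O(M\ln M)$, and the claim follows from part 1.

(3) This is Lemma 5 with $q=p$ and $n=k$. ∎

The next theorem shows that part 3 cannot be extended to more bases.

**Theorem 2.** For any $M$ MUBs in dimension $d\ge2$, some state satisfies
$$\sum_{m=1}^MH(B_m|\psi)\le(M-1)\ln d-(M-1)(1-\ln2)+\ln2 .$$
Consequently no $M\ge4$ bases, unbiased or not, satisfy a maximally strong relation.

*Proof.* Let $\psi=(b+zb')/\sqrt2$, where $b,b'\in B_1$ are distinct and $z$ is uniform on the circle. The first entropy is $\ln2$. By (9) with $\eta=\frac12$, each other entropy has mean $\ln d-(1-\ln2)$. Some $z$ therefore gives the stated bound.

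For $M\ge4$ this bound is below $(M-1)\ln d$, since $3(1-\ln2)>\ln2$. If two bases are not unbiased, some basis vector already has entropy sum below $(M-1)\ln d$. ∎

Theorem 1 gives the optimal leading term for every fixed $M$, and more generally for $M=d^{o(1)}$ when $p$ is fixed. It is an existence result: the labels are random, the dimensions required are large, and it says nothing new for prime $d$. For $M\ge4$ our additive loss is larger than that of Haar bases. The smallest possible loss for MUBs with $k\ge1000M$ lies between order $M$ and order $M^2\ln M$, and remains to be determined.

## References

- [ABBG26] R. Adamczak, A. Bednorz, W. Bednorz, P. Godlewski. Sharp entropy uncertainty for Haar bases. arXiv:2612.47349.
- [ALPZ14] R. Adamczak, R. Latała, Z. Puchała, K. Życzkowski. Asymptotic entropic uncertainty relations. arXiv:1412.7065.
- [Amb09] A. Ambainis. Limits on entropic uncertainty relations for 3 and more MUBs. arXiv:0909.3720.
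- [BW07] M. Ballester, S. Wehner. Entropic uncertainty relations and locking: tight bounds for mutually unbiased bases. arXiv:quant-ph/0606244.
- [FHS10] O. Fawzi, P. Hayden, P. Sen. From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking. arXiv:1010.3007.
- [Fun11] J. Funder. New entropic uncertainty relations for prime power dimensions. arXiv:1109.6757.
- [HR15] I. Haviv, O. Regev. The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768.
- [IK04] H. Iwaniec, E. Kowalski. *Analytic Number Theory*, Chapters 11–12. AMS, 2004.
- [Lar90] U. Larsen. Superspace geometry: the exact uncertainty relationship between complementary aspects. J. Phys. A 23, 1990.
- [MPW15] D. McNulty, B. Pammer, S. Weigert. Mutually unbiased product bases for multiple qudits. arXiv:1510.08085.
- [MU88] H. Maassen, J. Uffink. Generalized entropic uncertainty relations. Phys. Rev. Lett. 60, 1988.
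- [RMM17] A. Riccardi, C. Macchiavello, L. Maccone. Tight entropic uncertainty relations for systems with dimension three to five. arXiv:1701.04304.
- [Rot85] O. Rothaus. Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. J. Funct. Anal. 64, 1985.
- [RV08] M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. Comm. Pure Appl. Math. 61, 2008.
- [San95] J. Sánchez-Ruiz. Improved bounds in the entropic uncertainty and certainty relations for complementary observables. Phys. Lett. A 201, 1995.
- [WF89] W. Wootters, B. Fields. Optimal state-determination by mutually unbiased measurements. Ann. Phys. 191, 1989.
- [WPZ11] M. Wieśniak, T. Paterek, A. Zeilinger. Entanglement in mutually unbiased bases. arXiv:1102.2080.
- [WW10] S. Wehner, A. Winter. Entropic uncertainty relations – a survey. New J. Phys. 12, 2010.
- [WYM09] S. Wu, S. Yu, K. Mølmer. Entropic uncertainty relation for mutually unbiased bases. arXiv:0811.2298.
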